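\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\wall}{\text{\tiny wall}}
\newcommand{\mol}{\text{\tiny mol}}

\begin{document}

\title{\bf Random billiards with wall temperature and prescribed scattering kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wall with finitely many moving parts, kept in a Gibbs state, scatters a point molecule according to a Markov operator $P$ determined by Newton's equations. This paper treats the inverse problem: which scattering kernels of kinetic theory are the operator $P$ of such a wall?

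We obtain the following results.
(1) For walls made of oscillators and rotors, reciprocity and an energy balance condition are necessary. Under a continuity and positivity assumption they are also sufficient. The realization is exact, by one piecewise smooth, finite dimensional Newtonian system.
(2) Maxwell's diffuse reflection, the Cercignani--Lampis kernels, and all reciprocal kernels with a continuous density bounded above and below are realized exactly. Reciprocity alone is not enough.
(3) The closure of the set of operators of smooth walls is the set of all reciprocal Markov operators.
(4) Every summable sequence in $(0,1)$ is the non-trivial spectrum of a wall.
\end{abstract}

\section{Introduction}
We begin with the problem and its history, then give the definitions and state the results. Proofs occupy the later sections.

\subsection{Physical motivation}
In kinetic theory the effect of a wall on a gas is described by a \emph{scattering kernel}, the law of the outgoing velocity of a molecule given its incoming velocity. The two kernels in general use, those of Maxwell \cite{Max} and of Cercignani and Lampis \cite{CL}, are phenomenological. The usual test of admissibility for a kernel is \emph{reciprocity}, a form of detailed balance at the temperature of the wall \cite{Cer}. Reciprocity also serves as the definition of wall temperature in current work on random billiards \cite{CFZ}.

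Cook and Feres \cite{CF} start from mechanics. They attach a Markov operator $P$ to any finite dimensional Newtonian model of the molecule-wall interaction, show that it preserves the boundary Maxwellian, and ask how $P$ and its spectrum depend on the model. For this theory to account for the boundary conditions of the Boltzmann equation, one needs to know which operators it produces, and whether the kernels in use are among them.

For rigid walls, which exchange no energy with the molecule, there is an approximate answer. Plakhov \cite{Pl1,Pl2} and Angel, Burdzy and Sheffield \cite{ABS} showed that reversible reflection laws preserving the cosine measure are weak limits of reflections from rough mirrors. Rudzis \cite{Ru} obtained an analogue for a rough disc. For walls with a temperature, Feres, Ng and Zhang \cite{FNZ} found the diffusion limit of $P$ under weak scattering. Boundary conditions of Maxwell's kind have been derived from kinetic models with a phonon collision term \cite{BCM}, and from deterministic but non-Hamiltonian collision rules \cite{RKN}.

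There is also a counterpart for systems with finitely many states. Stochastic matrices that preserve a Gibbs state can be approximated by energy preserving permutations of the states of the system and a large bath \cite{HO}, although finite baths do not in general give them exactly \cite{SM,Sh}. In that theory the permutations are taken as given, and need not come from equations of motion.

We show that a large class of kernels, including the classical ones, is realized exactly by Newtonian walls, and that reciprocity is the only constraint that survives in the limit. We know of no earlier exact mechanical model of the classical kernels with finitely many degrees of freedom, and of no earlier description, exact or approximate, of the operators of walls with a temperature.

\subsection{The molecule-wall set-up}
We use the framework of \cite{CF} for a point molecule of unit mass in dimension $d=k+1\geq1$. Let $\T=\R/\Z$. A \emph{smooth wall} is a Riemannian manifold with corners $M$, with a smooth potential $U$, such that:
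\begin{enumerate}
\item[i.] $M$ has an end $\T^k\times(-1,\infty)\times M_\wall$ with the product metric. On this end $U$ is a function $U_\wall$ on $M_\wall$, bounded below. The first two factors give the position $(x,y)$ of the molecule, and the complement of $\{y>0\}$ is the \emph{zone of interaction}.
\item[ii.] Motion obeys Newton's equation, with specular reflection at $\partial M$. Each energy surface has finite Liouville volume over the zone of interaction.
\item[iii.] The return map $T$ to $S=\{y=0\}$ is defined and smooth on an open set of incoming states of full measure.
\end{enumerate}
We reverse the normal velocity upon return, so that $T$ maps incoming states to incoming states.

In a \emph{piecewise smooth wall} two kinds of singularities are allowed in the zone of interaction. The metric and the potential may be only $C^{1,1}$ across a locally finite family of hypersurfaces, so that forces are still Lipschitz there. The metric may also have conical singularities along a locally finite family of submanifolds of codimension two. Like corners, these are missed by almost every trajectory.

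\begin{definition}
A piecewise smooth wall is \emph{harmonic} if $M_\wall=(-\infty,0]^m\times\T^l$ with the flat metric, $U_\wall=\frac12(q_1^2+\dots+q_m^2)$, and the sublevel sets of $U$ in the zone of interaction are compact.
\end{definition}

When the molecule is away, a harmonic wall consists of $l$ free rotors and $m$ linear oscillators that bounce at their rest position. At bounded energy a collision takes place in a compact region with finitely many smooth pieces.

\subsection{The Markov operator and two constraints}
Velocities $v=(v_t,v_n)$ lie in the half-space $\HH=\R^k\times(0,\infty)$. We identify $v$ with
$$z=(I,\xi):=\left(\tfrac12v_n^2,\,v_t\right)\in Z:=(0,\infty)\times\R^k,$$
and write $e=I+\frac12|\xi|^2$ for its energy and $\overline Z=[0,\infty)\times\R^k$. Fix an inverse temperature $\beta>0$. The boundary Maxwellian is the probability measure
$$d\mu=\text{const}\cdot v_n\exp(-\beta|v|^2/2)\,dv=\text{const}\cdot\exp(-\beta e(z))\,dz.$$

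Let the molecule cross $S$ with velocity $v$ at a uniformly distributed point of $\T^k$, the wall being in its Gibbs state with parameter $\beta$. The law $P(v,dV)$ of the return velocity $V$ defines the \emph{Markov operator} $P$ of the wall. Kernels are regarded as operators on $L^2(\HH,\mu)$, and are identified if they agree for almost every $v$.

Let $J(v_t,v_n)=(-v_t,v_n)$. Given a Markov kernel $K$, let $(v,V)$ have law $\mu(dv)K(v,dV)$. Then $K$ is \emph{reciprocal} if $(JV,Jv)$ has the same law. Equivalently, $\mu K=\mu$ and $K^*=JKJ$.

The second constraint expresses conservation of energy. Let $\Gamma_b$ be the law on $(0,\infty)$ with density proportional to $t^{b-1}\exp(-\beta t)$.

\begin{definition}
An \emph{energy balance} for $K$, of shape $b>0$, is a random variable $s$, defined jointly with $(v,V)$, such that
\begin{enumerate}
\item[i.] $s-e(v)$ has law $\Gamma_b$ and is independent of $v$;
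\item[ii.] $s-e(V)$ has law $\Gamma_b$ and is independent of $V$.
\end{enumerate}
Write $z,z'$ for the coordinates of $v,V$. The balance is \emph{regular} if $(s,z,z')$ has a continuous density on $\R\times\overline Z\times\overline Z$ which, for each $(z,z')$, is positive for some $s$.
\end{definition}

\subsection{Overview of the main results}

\begin{theorem}[Exact realization]\label{main}
The Markov operator of a harmonic wall is reciprocal and has an energy balance. Conversely, every reciprocal kernel with a regular energy balance is the Markov operator of a harmonic wall.
\end{theorem}

The first assertion is elementary and is proved in Section \ref{constraints}. The converse is proved in Section \ref{exact}.

The \emph{Cercignani--Lampis kernel} with accommodation coefficients $0<\alpha_n\leq1$ and $0<\alpha_t<2$ is, in the form given by Lord \cite{Lord}, the law of
\begin{equation}\label{CLdef}
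V_t=(1-\alpha_t)v_t+\sqrt{\alpha_t(2-\alpha_t)}\;Y_t,\qquad
V_n=\left|\sqrt{1-\alpha_n}\;v_n+\sqrt{\alpha_n}\;Y_n\right|.
\end{equation}
Here $Y=(Y_t,Y_n)\in\R^k\times\mathbb C$ has independent centered Gaussian real coordinates of variance $1/\beta$.

\begin{theorem}\label{classes}
The following assertions hold in every dimension and for every $\beta$.
\begin{enumerate}
\item Each Cercignani--Lampis kernel is the Markov operator of a harmonic wall with $4$ oscillators and $k+2$ rotors.
\item Let $K(v,dV)=\kappa(v,V)\mu(dV)$, where $\kappa$ is continuous on $\overline Z\times\overline Z$ and $0<\inf\kappa\leq\sup\kappa<\infty$. Then $K$ is the Markov operator of a harmonic wall if and only if it is reciprocal.
\item There is a reciprocal kernel with $\kappa$ continuous and $\inf\kappa>0$ that is not the Markov operator of any wall.
\end{enumerate}
\end{theorem}

Thus in physical space eight degrees of freedom reproduce the Cercignani--Lampis law without error. The obstruction behind part 3 disappears in the limit, and so does the use of singularities.

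\begin{theorem}[Closure]\label{closure}
A Markov kernel is a strong limit on $L^2(\HH,\mu)$ of operators of smooth walls if and only if it is reciprocal. A compact reciprocal kernel is a norm limit of operators of harmonic walls.
\end{theorem}

The relation between the spectrum of $P$ and the structure of the wall is a main theme of \cite{CF}. Exact realization gives a solution of the inverse spectral problem for positive operators of trace class.

\begin{corollary}\label{spectra}
Let $1>\lambda_1\geq\lambda_2\geq\dots\geq0$ with $\sum\lambda_i<\infty$. There is a harmonic wall whose operator is compact and self-adjoint and whose non-zero eigenvalues, with multiplicity, are $1$ and the non-zero $\lambda_i$.
\end{corollary}

Part 3 of Theorem \ref{classes} is proved in Section \ref{constraints}. Its other parts, Theorem \ref{closure} and Corollary \ref{spectra} are proved in Section \ref{examples}.

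For Maxwell's law there is a much simpler wall, which does not depend on the temperature. It is described in Section \ref{maxwell}.

\begin{theorem}[Case study]\label{casestudy}
Let $0<\alpha\leq1$. There is a harmonic wall with finitely many smooth pieces such that, for every $\beta>0$,
$$P(v,\cdot)=\alpha\,\mu+(1-\alpha)\,\delta_v.$$
For $d=1$ and $\alpha=1$ the system consists of two equal masses in a one-sided harmonic well.
\end{theorem}

These results have three limitations. Regularity of the energy balance is not necessary, as Theorem \ref{casestudy} shows, and we do not characterize the singular kernels that are exactly realizable. The wall of Theorem \ref{main} is tuned to the given $\beta$, or to finitely many values (Subsection \ref{correction}). Finally, our walls are built for the purpose and use the freedom, allowed in \cite{CF}, to choose the topology and metric of the zone of interaction. We make no claim about walls of atoms with pair forces.

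\subsection{An outline of the construction}
The zone of interaction will be a network of tubes. Along a tube one coordinate advances while the actions of all the other degrees of freedom stay constant. Section \ref{elements} describes four mechanisms whose effect on these actions can be computed exactly. In Section \ref{circuits} they are combined into circuits that exchange small sets of actions. The idea of building reversible logic from mechanics goes back to Fredkin and Toffoli \cite{FT}, and Moore \cite{Mo} used mirrors to produce piecewise linear maps. Our circuits must act correctly on almost every trajectory, and not only on well prepared ones.

In a bounded band of energies, a finite circuit approximates the required transitions by a permutation of small cubes, in the spirit of \cite{Pl1,ABS,HO}. We need this approximation in the uniform norm on densities. The error made in one band can then be cancelled in a much higher band, which the Gibbs state reaches with small but positive probability. Every error is cancelled in this way, while only finitely many circuits are accessible at each energy.

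\section{Constraints on the Markov operator}\label{constraints}
This section collects what is true of every wall. Let $\nu$ be the product of $\mu$, the uniform measure on $\T^k$, and the Gibbs state of the wall. It is the Liouville flux through $S$, weighted by the Boltzmann factor of the total energy, and is therefore $T$-invariant \cite[Section 5]{CF}. The same holds for piecewise smooth walls, since the flux is continuous across the hypersurfaces where smoothness fails.

Let $W$ be the energy of the wall in its Gibbs state. Define the heat capacities
$$C_\wall=\beta^2\operatorname{Var}W,\qquad C_\mol=\beta^2\operatorname{Var}_\mu e=1+k/2.$$

\begin{proposition}\label{necessary}
Let $P$ be the Markov operator of a wall.
\begin{enumerate}
\item $P$ is reciprocal. If the wall is harmonic, $P$ has an energy balance.
\item For each $t$ and almost every $v$,
$$P\left(v,\{e\geq e(v)+t\}\right)\leq\operatorname{Prob}\left(W-\inf U_\wall\geq t\right).$$
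\item If $P$ is self-adjoint and $C_\wall<\infty$, the spectral gap of $P$ is at most $2C_\wall/(C_\wall+C_\mol)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\widetilde J$ reverse all velocities except $v_n$. It preserves $\nu$, covers $J$, and satisfies $\widetilde JT=T^{-1}\widetilde J$. If an incoming state gives the pair $(v,V)$, its image under the measure preserving map $\widetilde JT$ gives $(JV,Jv)$. This is reciprocity.

The total energy is $s=e(v)+W=e(V)+W'$, where $W'$ is the final energy of the wall. By invariance of $\nu$, the pair $(V,W')$ has the same product law as $(v,W)$. For a harmonic wall $W$ has law $\Gamma_{m+l/2}$. This proves part 1, and part 2 follows from $e(V)-e(v)=W-W'$.

For part 3, let $\varrho$ be the correlation of $e(v)$ and $e(V)$. It is the Rayleigh quotient of $P$ at $e-\mu(e)$. The Cauchy--Schwarz inequality for the covariance of $s$ and $e(v)+e(V)$ reads
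$$(2C_\mol)^2\leq(C_\mol+C_\wall)\cdot2C_\mol(1+\varrho).$$
Hence $1-\varrho\leq2C_\wall/(C_\wall+C_\mol)$.
\end{proof}

\begin{proof}[Proof of part 3 of Theorem \ref{classes}]
Choose continuous functions $f_n,g_n$ of the energy $e$, with values in $[0,1]$ and with pairwise disjoint compact supports tending to infinity. Let the support of $g_n$ lie at least $n$ above that of $f_n$. Taking $f_n$ narrow, we can arrange that $f_n=1$ on an interval and that $\mu(f_n)=\mu(g_n)$. Put $u=1-\frac12\sum(f_n+g_n)$ and
$$\kappa=\frac{u\otimes u}{\mu(u)}+\sum_n\frac{f_n\otimes g_n+g_n\otimes f_n}{2\mu(f_n)}.$$
This is the density of a reciprocal Markov kernel. It is continuous and at least $1/4$. Where $f_n=1$, the energy increases by at least $n$ with probability at least $1/2$. For large $n$ this contradicts part 2 of Proposition \ref{necessary}.
\end{proof}

\section{Elementary mechanisms}\label{elements}
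We now describe the pieces from which our walls are assembled.

\subsection{Tubes and labels}
Fix $m\geq1$ and let
$$\Sigma=(-\infty,0]^m\times\T^k\times\T^k\times\T^2.$$
Outside the zone of interaction, the first $\T^k$ gives the tangential position of the molecule and the other factors form $M_\wall$. The oscillators have coordinates $q_i$, momenta $p_i$ and \emph{actions} $I_i=\frac12(p_i^2+q_i^2)$. The angles are denoted by $\theta$ and their momenta by
$$\xi=(\xi_1,\xi_2,\rho)\in\R^k\times\R^k\times\R^2.$$
The last two rotors are the \emph{flywheels}. Their momentum $\rho=(\rho_1,\rho_2)$ will never change.

A \emph{type} is a function
$$h(I,\xi)=c+\sum_{i=1}^m a_iI_i+\tfrac12\langle G\xi,\xi\rangle,$$
with all $a_i>0$ and $G$ positive definite. We call $c$ its \emph{floor}, and we say that $h$ is \emph{diagonal} if $G$ is. A \emph{tube} is the product of an interval of values of $y$ with $\Sigma$, with the Hamiltonian
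$$\tfrac12p_y^2+h_y(I,\xi),$$
where $h_y$ is a smooth family of types. This is the Newtonian system with metric and potential
$$dy^2+\sum_i\frac{dq_i^2}{a_i(y)}+\langle G(y)^{-1}d\theta,d\theta\rangle,\qquad U=c(y)+\tfrac12\sum_ia_i(y)q_i^2.$$
The end of our walls is a tube of the constant type
$$h_*=\sum_iI_i+\tfrac12|\xi|^2.$$

The functions $I_i$ and $\xi$ commute with the Hamiltonian and are unchanged by reflections at $q_i=0$. Thus the \emph{label} $\zeta=(\E,I,\xi)$ of a trajectory, where $\E$ is the total energy, is constant along a tube. The coordinate $y$ moves in the one dimensional potential $y\mapsto h_y(I,\xi)$. Unless stated otherwise, \emph{we consider only labels with $\rho_1>0$}. Those that can travel along a tube of constant type $h$ form the set
$$\LL(h)=\{(\E,I,\xi):\ I\in(0,\infty)^m,\ \rho_1>0,\ \E>h(I,\xi)\}.$$

A \emph{port} of type $h$ of a system is a boundary copy of $\Sigma$ near which the system is a tube of constant type $h$.

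\subsection{The four elements}

\begin{proposition}\label{four}
There are systems with the following effect on almost every trajectory that enters through a port. In each of them the potential has compact sublevel sets and is no smaller than the least floor of the ports.
\begin{enumerate}
\item A \emph{ramp} has two ports, of arbitrary types $h$ and $h'$. It transmits the labels in $\LL(h)\cap\LL(h')$ and reflects the others. It does not change labels.
\item Let $A\in GL(2k+2,\Z)$ leave the component $\rho$ of $\xi$ unchanged. A \emph{twist} has two ports, of types $h$ and $h\circ A^{-1}$. It transmits every label entering the first port and replaces $\xi$ by $A\xi$.
\item An \emph{exchanger} for the $i$th oscillator has one port, of arbitrary type $h$. It returns the trajectory with the two energies $a_iI_i$ and $\frac12p_y^2=\E-h(I,\xi)$ interchanged. The other components of the label are unchanged.
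\item A \emph{circulator} has three ports $1,2,3$, of one diagonal type. A trajectory that enters by port $i$ leaves by port $i+1$ modulo $3$, with the same label.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Take the tube with $h_y=(1-\chi(y))h+\chi(y)h'$. Here $\chi$ is smooth, equals $0$ near one end and $1$ near the other, and has $\chi'>0$ where $0<\chi<1$. For each label the potential of $y$ is monotone.

2. Glue tubes of the two constant types by the isometry $\theta\mapsto(A^{-1})^{t}\theta$.

3. Put $a=a_i$ and $x=q_i/\sqrt a$. The oscillator then has unit mass and potential $\frac12a^2x^2$, and its energy is $aI_i$. Leave all coordinates other than $x$ and $y$ as in a tube of type $h$. Let $(x,y)$ move in the Euclidean region
$$x\leq0,\qquad x\leq y\leq1,$$
with the port at $y=1$, in the potential
$$\phi(x)+\phi(y),\qquad\phi(t)=\tfrac12a^2\min(t,0)^2.$$
These are two equal masses on a line, in the same one-sided well. They collide elastically, and the lower one also bounces at $0$. Since the masses are equal, we may let them pass through each other and always call the upper one $y$.

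Suppose that the incoming mass crosses $0$ at time $0$. Whatever its energy, it stays below $0$ until time $\pi/a$. The other mass is in the middle of an excursion of the same duration $\pi/a$, so it reaches $0$ first. At that moment it is the upper mass, and it leaves with its own energy $aI_i$. The incoming mass stays behind as the oscillator.

4. Since $h$ is diagonal, a tube of type $h$ is the product of a flat cylinder, formed by $y$ and the angle of the first flywheel, with an independent system. We change only the cylinder. Let $\pi R$ be its circumference, and consider the surface
$$0\leq y\leq\tfrac12\pi R,\qquad t\in\R/3\pi R\,\Z,\qquad\text{with metric}\quad dy^2+\cos^2(y/R)\,dt^2.$$
Away from its pole, which is a cone point of angle $3\pi$, it is locally a round sphere of radius $R$. A geodesic that starts on the equator $y=0$ with $\dot y>0$ and $\dot t>0$ follows half of a great circle. It returns to the equator with $t$ increased by exactly $\pi R$, with the same $\dot t$ and the opposite $\dot y$.

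Divide the equator into three consecutive arcs of length $\pi R$. Glue one flat cylinder to each arc, identifying $t$ modulo $\pi R$ with arclength along the flywheel circle. A trajectory with $\rho_1>0$ then passes from each cylinder to the next. The metric is $C^{1,1}$ across the arcs. The endpoints of the arcs become one point, around which six half-discs are joined in a cycle, so it is a cone point of angle $6\pi$.
\end{proof}

An \emph{assembly} is obtained by gluing elements along ports of equal type. Ports that are not used are closed by reflecting boundaries. The passage through each element preserves the Liouville flux and is smooth near almost every state. So almost every trajectory entering an assembly behaves as in Proposition \ref{four} at every element it meets.

Time reversal takes care of the trajectories with $\rho_1<0$.

\begin{proposition}\label{reversal}
Attach the end of a wall to an assembly with one port, of type $h_*$. Suppose that almost every trajectory with $\rho_1>0$ returns after finitely many passages through elements. Suppose also that, under $\nu$ conditioned on $\rho_1>0$, the pair $(v,V)$ has law $\mu(dv)K(v,dV)$ with $K$ reciprocal. Then $T$ is smooth on an open set of full measure and $P=K$.
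\end{proposition}

\begin{proof}
On $\{\rho_1>0\}$ the map $T$ is an injective measure preserving self-map of a space of finite measure, so it is a bijection modulo null sets. On $\{\rho_1<0\}$ it is therefore defined almost everywhere, by $T=\widetilde JT^{-1}\widetilde J$. The map $\widetilde JT$ interchanges the two halves and replaces $(v,V)$ by $(JV,Jv)$. By reciprocity of $K$, the pair has the same law on both halves.
\end{proof}

\subsection{Gates and terminals}
Let $h$ be a diagonal type and $\Phi$ a bijection of $\LL(h)$. A \emph{gate} for $\Phi$ is an assembly with an input and an output port of type $h$, such that almost every trajectory entering the input with label $\zeta$ leaves the output with label $\Phi\zeta$. A \emph{terminal} for $\Phi$ does the same with a single port. Gates placed in series compose.

A circulator converts either kind into the other. A terminal attached to port $2$ gives a gate from port $1$ to port $3$. A gate with its input attached to port $2$ and its output to port $3$ gives a terminal at port $1$. We use these conversions without further mention. In particular, exchangers of diagonal type can be used as gates.

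\section{A case study: Maxwell's wall}\label{maxwell}
The elements just described suffice for Maxwell's law.

\begin{proof}[Proof of Theorem \ref{casestudy}]
Take $m=1$ and first let $\alpha=1$. In the Gibbs state $I_1$ is exponential with parameter $\beta$, and $\xi_2$ is an independent Gaussian vector. So $(I_1,\xi_2)\in Z$ has law $\mu$.

Form the gate of type $h_*$ that consists of the exchanger followed by the twist interchanging $\xi_1$ and $\xi_2$, and convert it into a terminal. For $\rho_1>0$ the molecule leaves with $z'$ equal to the initial value of $(I_1,\xi_2)$. This has law $\mu$ and is independent of $v$. Proposition \ref{reversal} gives $P(v,\cdot)=\mu$, for every $\beta$. For $d=1$ the exchanger alone does the same, without flywheels.

For $\alpha<1$, cut the circle of the first flywheel, at the inner end of the entrance tube, into arcs of lengths $\alpha$ and $1-\alpha$. Glue a flat cylinder to each arc, as in the circulator. This creates one cone point and changes no velocity. Close the second cylinder by a reflecting boundary. Continue the first by the terminal above, whose construction does not depend on the length of this circle. The angle of the flywheel is uniform and independent of the label, so the first branch is taken with probability $\alpha$, independently of the label.
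\end{proof}

For $d=1$ and $\alpha=1$ we have $C_\wall=C_\mol=1$ and the spectral gap is $1$. So the bound in part 3 of Proposition \ref{necessary} is attained, and no wall of smaller heat capacity thermalizes the molecule in one collision.

\section{Circuits}\label{circuits}
The purpose of this section is to build gates that exchange two small sets of labels and lie at high potential. Fix an integer $j\geq0$ and the diagonal type
$$h_j=\tfrac12(h_*+j).$$
Tubes of type $h_j$ will be called \emph{wires}. A \emph{$j$-circuit} is a finite assembly whose ports have type $h_j$ and whose potential is at least $j/2-2$.

\subsection{Switches}
A \emph{switch} for a set $X$ of labels is a $j$-circuit with inputs $1,2$ and outputs $1,2$ that does not change labels. A label entering either input leaves by the output with the same number if it is not in $X$, and by the other output if it is in $X$.

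A set of labels is \emph{$j$-testable} if it belongs to the Boolean algebra generated by the sets $\{I_i>t\}$, $t\geq0$, and the sets $\LL(h)$ where $h$ has floor at least $j/2-1$.

\begin{proposition}\label{switch}
Every $j$-testable set has a switch.
\end{proposition}

\begin{proof}
For $\LL(h)$ we use an arrangement familiar from microwave filters. Take two circulators and join their ports $2$ by a ramp from $h_j$ to $h$ followed by a ramp from $h$ to $h_j$. The ports $1$ are the inputs and the ports $3$ are the outputs. A label in $\LL(h)$ crosses to the other circulator and leaves by its output. Any other label is reflected and leaves by the output of the circulator that it entered.

For $\{I_i>t\}$, take the switch for $\LL(h_j+t/2)$ and put an exchanger for the $i$th oscillator on each input and each output. After the first exchanger, $\E-h_j$ equals half the original $I_i$. So the crossing takes place exactly when $I_i>t$. The second exchanger restores the label.

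Renumbering the outputs gives complements. For $X\cap Y$, use auxiliary wires $3$ and $4$. Apply a switch for $X$ to the wires $1,3$ and another to the wires $2,4$. Then apply a switch for $Y$ to the wires $3,4$, and repeat the first two switches. A label entering wire $1$ or $2$ ends on the other of these wires if it is in $X\cap Y$, and on the same wire otherwise.
\end{proof}

\subsection{Transpositions}
A \emph{translation} is a map of the form
$$g\bigl(\E,I,(\xi_1,\xi_2),\rho\bigr)=\bigl(\E,\ I+t,\ (\xi_1,\xi_2)+\mathbf n\rho,\ \rho\bigr),$$
where $t\in\R^m$ and $\mathbf n$ is a $2k\times2$ integer matrix. Translations form an abelian group and preserve Lebesgue measure.

\begin{proposition}\label{transposition}
Let $g$ be a translation, and let $X$ and $gX$ be disjoint bounded $j$-testable subsets of $\LL(h_j)$. There is a $j$-circuit that is a gate for the map equal to $g$ on $X$, to $g^{-1}$ on $gX$, and to the identity elsewhere.
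\end{proposition}

\begin{proof}
We first build a line of elements that carries each $\zeta\in X$ to $g\zeta$. Its effect on other labels will not matter. We change $I_1,\dots,I_m$ and then $\xi$, one at a time. The intermediate labels have positive actions, satisfy $\E>j/2$, and form a bounded set. For small $\epsilon$ they all lie in $\LL(h)$, where $h=j/2-1+\epsilon h_*$. Take $\epsilon$ so small that also $\epsilon|t_i|\leq1$ for all $i$.

The line begins with a ramp from $h_j$ to $h$ and ends with a ramp back. To change $I_i$, use in order an exchanger of type $h$, a ramp to $h-\epsilon t_i$, an exchanger of that type, and a ramp to $h$. After the first exchanger $\frac12p_y^2=\epsilon I_i$. The ramp changes this to $\epsilon(I_i+t_i)>0$, and the second exchanger makes the action equal to $I_i+t_i$. The new label is in $\LL(h)$, so it passes the last ramp. To change $\xi$, use a twist followed by a ramp back to $h$. All floors are at least $j/2-2$. In the same way we build a line that applies $g^{-1}$ to $gX$.

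Now take a main wire and two auxiliary wires. Switch $X$ from the main wire to the first auxiliary wire, and $gX$ to the second. Insert the line for $g$ in the first and the line for $g^{-1}$ in the second. Then switch $gX$ from the first auxiliary wire back to the main wire, and $X$ from the second. The main wire is the required gate.
\end{proof}

The next proposition supplies enough testable sets. We write sets of labels as products of a set of values of $I$ and a set of values of $(\E,\xi)$.

\begin{proposition}\label{separate}
Let $D\subset(0,\infty)^m$ be a bounded open box. Let $F$ be a compact subset of $\{(\E,\xi):\E\geq j/2,\ \rho_1>0\}$ and $O$ a neighborhood of $F$. Let finitely many translations $g$ be given, each of which keeps $D$ inside $(0,\infty)^m$. Then there is a set $X$ with
$$D\times F\subset X\subset D\times O$$
such that every $gX$ is $j$-testable, up to a null set. Moreover, $X$ is the intersection of $\{I\in D\}$ with a finite Boolean combination of sets $\{\E>h(I,\xi)\}$, where $h$ is a type.
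\end{proposition}

\begin{proof}
The admissible coefficients $(a,G)$ of a type form an open cone. So we can choose finitely many of them, arbitrarily small, that affinely span the space of all coefficients. Given $\zeta_0\in\overline D\times F$, complete them to types $h^1,h^2,\dots$ by choosing the floors so that $\E-h^r$ vanishes at $\zeta_0$ for all $r$.

The values $\E-h^r$ determine $(\E,I,\xi\otimes\xi)$ affinely. These in turn determine the label continuously, because $\rho_1>0$. Hence the sets
$$\bigcap_r\{-\eta<\E-h^r\leq\eta\}$$
are neighborhoods of $\zeta_0$ that shrink to $\zeta_0$ as $\eta\to0$. Cover $\overline D\times F$ by finitely many of them on which $(\E,\xi)\in O$, and let $X$ be the part of their union where $I\in D$.

Each $(h^r\pm\eta)\circ g^{-1}$ is a type. Its floor is close to the energy of $\zeta_0$ when the coefficients and $\eta$ are small, and so is at least $j/2-1$. Thus $gX$ is $j$-testable.
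\end{proof}

\section{Exact realization}\label{exact}
This section contains the proof of the converse part of Theorem \ref{main}.

\subsection{Coordinates and plans}
Let $m\geq3$. We describe a label in $\LL(h_*)$ by $(s,w,\rho)$, where
$$s=\E-\tfrac12|\rho|^2,\qquad w=(z_1,z_2,r),\qquad z_i=(I_i,\xi_i)\in Z,\qquad r=(I_3,\dots,I_m).$$
The condition $\E>h_*$ says that $w$ lies in the bounded convex set
$$\Omega_s=\{w:\ e(z_1)+e(z_2)+I_3+\dots+I_m<s\}.$$
Under $\nu$ conditioned on $\rho_1>0$, the incoming label has law
\begin{equation}\label{law}
\gamma(s)\,\mathbf 1_{\Omega_s}(w)\,ds\,dw\,d\nu_+(\rho),\qquad\gamma(s)=\text{const}\cdot\exp(-\beta s),
\end{equation}
where $\nu_+$ is the isotropic Gaussian law conditioned on $\rho_1>0$. Exchangers of type $h_*$ preserve this law, since they interchange two independent exponential variables. Put
$$\ell^0(s,z,z')=\frac{(s-e(z)-e(z'))_+^{m-2}}{(m-2)!},$$
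which is the volume of $\{r:(z,z',r)\in\Omega_s\}$, and
$$N(s,z)=\int\ell^0(s,z,z')\,dz'=\text{const}\cdot(s-e(z))_+^{m-1+k/2}.$$
Thus $\gamma(s)N(s,z)$ is the density of a pair in which $z$ has law $\mu$ and $s-e(z)$ is independent of $z$ with law $\Gamma_{m+k/2}$.

The \emph{$j$th band} is the set of labels in $\LL(h_*)$ with $j<s<j+1$. Such labels satisfy $\E>h_*$ and $\E>j$. Therefore
\begin{equation}\label{nested}
\text{the $j$th band is contained in }\LL(h_i)\text{ for all }i\leq j.
\end{equation}

Write $z=(I,\xi)$ and $z'=(I',\xi')$. A function of $(z,z')$, or of $(s,z,z')$, will be called \emph{piecewise continuous} if it has bounded support and, for some $p$, it is uniformly continuous on each of the open regions cut out by the hyperplanes $I\in2^{-p}\Z$ and $I'\in2^{-p}\Z$. Values on these hyperplanes are ignored.

\begin{definition}
A \emph{plan} for the $j$th band is a piecewise continuous function $\ell\geq0$ on $[j,j+1]\times Z\times Z$ such that
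$$\int\ell(s,z,z')\,dz'=\int\ell(s,z',z)\,dz'=N(s,z).$$
\end{definition}

If $\Phi$ is a bijection of the $j$th band that preserves the measure (\ref{law}), we let $\Lambda_\Phi$ denote the image of that measure, restricted to the band, under
$$\zeta\mapsto\bigl(z_1(\zeta),\,z_2(\Phi\zeta)\bigr).$$

\subsection{Uniform approximation in one band}

\begin{proposition}\label{band}
Let $\ell$ be a plan for the $j$th band and let $\epsilon_0>0$. There is a $j$-circuit that is a gate for a map $\Phi$ with the following properties. The map is the identity outside the $j$th band and preserves the measure (\ref{law}). The measure $\Lambda_\Phi$ has a piecewise continuous density, and
$$\sup_{z,z'}\left|\Lambda_\Phi(z,z')-\int_j^{j+1}\gamma(s)\,\ell(s,z,z')\,ds\right|\leq\epsilon_0.$$
\end{proposition}

\begin{proof}
Fix $0<\epsilon<1$ and an integer $L\geq1/\epsilon$. We obtain the bound $C\epsilon$ with $C$ independent of $\epsilon$.

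\smallskip
\emph{Step 1: a permutation of cubes.}
Let $\delta=2^{-p}<\epsilon$ be small. Divide $(j,j+1)$ into intervals $\mathcal J=(s_0,s_0+\delta)$ and discard those with $s_0<\epsilon$. For each offset $o\in\{0,\frac1L,\dots,\frac{L-1}L\}$, divide $w$-space into open cubes of side $\delta$. Use the grid $\delta\Z$ in the coordinates $I_i$ and the grid $\delta(\Z+o)$ in the coordinates of $\xi_1$ and $\xi_2$.

Fix $\mathcal J$ and $o$, and let $\mathcal Q$ be the set of cubes contained in $\Omega_{s_0}$. Each cube is the product of a first factor in $Z$, a second factor in $Z$, and a cube in $r$-space of volume $\sigma=\delta^{m-2}$. Let $n^0_{AB}$ be the number of cubes of $\mathcal Q$ with first factor $A$ and second factor $B$. This matrix is symmetric. Let $n_A$ be its row sums.

We claim that, if $\delta$ is small enough, then for every $\mathcal J$ and $o$ there are integers $n_{AB}\geq0$, with the same row and column sums as $n^0_{AB}$, such that
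\begin{equation}\label{counts}
|\sigma n_{AB}-\ell|\leq\epsilon\quad\text{and}\quad|\sigma n^0_{AB}-\ell^0|\leq\epsilon\qquad\text{on }\mathcal J\times A\times B.
\end{equation}

Below, $o(1)$ refers to $\delta\to0$ and is uniform in $\mathcal J$, $A$, $B$ and the offset. Only the $O(\delta^{-d})$ factors that meet $\{e\leq j+1\}$ matter. Counting cubes in a simplex gives $\sigma n^0_{AB}=\ell^0+o(1)$. This proves the second inequality, and shows that $\sigma\delta^dn_A=N+o(1)$ on $\mathcal J\times A$. Let $\ell_{AB}$ be the value of $\ell$ at $s_0$ and the centers of $A$ and $B$. The discontinuities of $\ell$ lie on the grid, so $\ell_{AB}=\ell+o(1)$ on $\mathcal J\times A\times B$.

Fix $0<\eta<1$ and put
$$u_A:=\sigma\delta^dn_A-\delta^d\sum_B(\ell_{AB}-\eta)_+=\delta^d\sum_B\min(\ell_{AB},\eta)+o(1).$$
The equality holds because $\ell$ has marginal $N$. If $\ell_{AB}\leq\eta$ for all $B$, the first expression is non-negative. Otherwise, by piecewise continuity, $\delta^d\sum_B\min(\ell_{AB},\eta)$ is at least a positive constant that depends on $\eta$ but not on $\delta$. Hence $0\leq u_A\leq C_1\eta$ for small $\delta$. Define $u'_B$ in the same way from the columns.

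Since $\min(\ell,\eta)\geq\eta\ell/(1+\sup\ell)$ and $s_0\geq\epsilon$, for small $\delta$ we have
$$\overline u:=\delta^d\sum_Au_A=\delta^d\sum_Bu'_B=\iint\min(\ell(s_0,z,z'),\eta)\,dz\,dz'+o(1)\geq c_1\eta.$$
The constants $C_1$ and $c_1>0$ do not depend on $\eta$ or $\delta$. The non-negative matrix
$$x_{AB}=\sigma^{-1}\left[(\ell_{AB}-\eta)_++u_Au'_B/\overline u\right]$$
has row sums $n_A$ and column sums $n_B$, and $|\sigma x_{AB}-\ell_{AB}|\leq(1+C_1^2/c_1)\eta$. A real matrix with integer row and column sums can be rounded, entry by entry up or down, without changing these sums. This is a case of the integrality theorem for network flows \cite{FF}. Let $n_{AB}$ be such a rounding. As $m\geq3$, we have $\sigma=o(1)$. Choosing $\eta$ small and then $\delta$ small proves (\ref{counts}).

Because the row and column sums agree, there is a permutation $\varpi$ of $\mathcal Q$ with this property: for all $A$ and $B$, exactly $n_{AB}$ cubes $Q$ have first factor $A$ while $\varpi Q$ has second factor $B$.

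\smallskip
\emph{Step 2: the circuit.}
Fix $0<\tau<\delta/(10L)$. For a cube $Q$, let $Q^{(i)}$ be the set of its points whose coordinates in $\xi_1$ and $\xi_2$ are at distance more than $i\tau$ from the grid. Divide the half-plane $\rho_1>0$ into $L$ equal sectors, one for each offset.

We use the flywheels to produce the step $\delta$. If $\rho_2/\rho_1$ is irrational, then $\Z\rho_1+\Z\rho_2$ is dense in $\R$. So, for any $\tau'>0$, there is $n\in\Z^2$ such that $|\langle n,\cdot\rangle-\delta|<\tau'$ on all small discs centered at $\rho$. By Vitali's covering theorem we can choose finitely many disjoint open discs $R$ of this kind, each inside a sector, and closed discs $R'\subset R$ whose union has $\nu_+$-measure at least $1-\epsilon$. In each $\mathcal J$ choose a closed interval $\mathcal J'$ of length $(1-\epsilon)\delta$.

Fix $\mathcal J$ and $R$, and use the offset of the sector that contains $R$. Choose $Q_0\in\mathcal Q$. Each $Q\in\mathcal Q$ is $Q_0+\delta\,\mathbf p$ for an integer vector $\mathbf p$. Let $g_Q$ be the translation by the components of $\delta\,\mathbf p$ in the coordinates $I_i$, and by those of $\langle n,\rho\rangle\mathbf p$ in the coordinates of $\xi_1$ and $\xi_2$. The vectors $\mathbf p$ are bounded in terms of $j$ and $\delta$. So $\tau'$ can be chosen in advance in such a way that, for $\rho\in R$, the map $g_Q$ differs from the shift by $\delta\,\mathbf p$ by less than $\tau$ in each coordinate.

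By Proposition \ref{separate} there is a set $X$ with
$$\mathcal J'\times Q_0^{(2)}\times R'\subset X\subset\mathcal J\times Q_0^{(1)}\times R,$$
in the coordinates $(s,w,\rho)$, such that all the sets $X_Q:=g_QX$ are $j$-testable. Then
\begin{equation}\label{sandwich}
\mathcal J'\times Q^{(3)}\times R'\subset X_Q\subset\mathcal J\times Q\times R.
\end{equation}
As $Q$, $\mathcal J$ and $R$ vary, these sets are disjoint and lie in the $j$th band. Define $\Phi=g_{\varpi Q}\,g_Q^{-1}$ on each $X_Q$, and let $\Phi$ be the identity elsewhere. It preserves $s$, $\rho$ and Lebesgue measure. It is a finite product of transpositions of pairs $X_Q,X_{Q'}$ by the translations $g_{Q'}g_Q^{-1}$. By Proposition \ref{transposition}, some $j$-circuit is a gate for $\Phi$.

\smallskip
\emph{Step 3: the density.}
For fixed $(s,\rho)$, let $f_{s,\rho}$ be the density of the image of Lebesgue measure on $\Omega_s$ under $(z_1,z_2\circ\Phi)$. Then
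$$\Lambda_\Phi(z,z')=\int_j^{j+1}\!\!\int\gamma(s)f_{s,\rho}(z,z')\,d\nu_+(\rho)\,ds.$$
If $\Phi$ shifts $z_2$ by $t(\rho)$ on $X_Q$, the contribution of $X_Q$ to this density is
\begin{equation}\label{piece}
\iiint\mathbf 1_{X_Q}\bigl(s,(z,\,z'-t(\rho),\,r),\rho\bigr)\,\gamma(s)\,ds\,dr\,d\nu_+(\rho).
\end{equation}
The set $X_Q$ is defined by a dyadic box in $I$ and finitely many conditions $\E>h$. The conditions on $I_1$ and $I_2$ only restrict $z$ and $z'$ to dyadic slabs. For fixed $(z,z',r,\rho)$, each equation $\E=h$ holds for just one value of $s$. By dominated convergence, (\ref{piece}) is piecewise continuous. The contribution of the rest of the band is $\int\gamma\,\ell^0\,ds$ minus the terms (\ref{piece}) with $t=0$. So $\Lambda_\Phi$ is piecewise continuous.

Now fix $(z,z')$. Let $s\in\mathcal J$ and $\rho\in R$, and let $(z,z')\in A\times B$ in the corresponding grid. By (\ref{sandwich}), at most $n_{AB}$ sets $X_Q$ contribute to $f_{s,\rho}(z,z')$, each at most $\sigma$. The rest of $\Omega_s$ contributes at most $\ell^0$. In all other cases $f_{s,\rho}(z,z')=\ell^0$. Hence always
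\begin{equation}\label{crude}
0\leq f_{s,\rho}\leq\sup\ell+1+\sup_{s\leq j+1}\ell^0.
\end{equation}

Suppose further that $s\in\mathcal J'$, that $\rho\in R'$, and that the $2k$ tangential coordinates of $(z,z')$ are at distance more than $5\tau$ from the grid. On $X_Q$ the map $\Phi$ differs from the shift $Q\to\varpi Q$ by less than $2\tau$ in the tangential coordinates, and agrees with it in the others. By (\ref{sandwich}), each of the $n_{AB}$ sets then contributes exactly $\sigma$, and the rest of $\Omega_s$ contributes exactly $\ell^0-\sigma n^0_{AB}$. So (\ref{counts}) gives
$$|f_{s,\rho}(z,z')-\ell(s,z,z')|\leq2\epsilon.$$

A given coordinate is within $5\tau$ of the grid for at most one offset, so at most $2k$ of the $L$ sectors are excluded. The last inequality therefore holds outside a set of $(s,\rho)$ of $ds\,d\nu_+$-measure at most $(2k+4)\epsilon$. Together with (\ref{crude}), this gives the bound $C\epsilon$.
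\end{proof}

\subsection{Cancelling the errors}\label{correction}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be reciprocal, with a regular energy balance of shape $b$. Choose an integer $m\geq3$ such that
\begin{equation}\label{m}
b':=m+k/2-b\geq1,
\end{equation}
and add to $s$ an independent variable of law $\Gamma_{b'}$. This gives an energy balance of shape $m+k/2$. Write its density as $\gamma(s)\ell(s,z,z')$. Both marginals of $\ell$ are then equal to $N$, and the pair $(z,z')$ has density
$$\Lambda=\int_0^\infty\gamma(s)\,\ell(s,\cdot,\cdot)\,ds.$$
If the original density is $\gamma\widetilde\ell$, then $\ell$ is a constant times $\int_0^s(s-t)^{b'-1}\widetilde\ell(t,z,z')\,dt$. So $\ell$ is continuous and non-decreasing in $s$, and at each point of $\overline Z\times\overline Z$ it is eventually positive.

By compactness there are integers $i(j)>j$, strictly increasing in $j$, and numbers $c_j>0$ such that
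\begin{equation}\label{slack}
\gamma(s)\ell(s,z,z')\geq c_j\qquad\text{for }i(j)\leq s\leq i(j)+1\text{ and }e(z),e(z')\leq j+1.
\end{equation}

We define plans $\ell_j$, maps $\Phi_j$ and errors
$$\Delta_j:=\int_j^{j+1}\gamma\,\ell_j\,ds-\Lambda_{\Phi_j}$$
by induction on the band. On the $i$th band put
$$\ell_i=\begin{cases}\ell+\Delta_j/\gamma(s)&\text{if }i=i(j)\text{ for some }j,\\ \ell&\text{otherwise.}\end{cases}$$
Given the plan $\ell_j$, choose $\Phi_j$ by Proposition \ref{band} so accurately that
$$\sup|\Delta_j|\leq c_j\qquad\text{and}\qquad\|\Delta_j\|_{L^1}\leq2^{-j}.$$
The function $\Delta_j$ is piecewise continuous, and it vanishes unless $e(z),e(z')\leq j+1$. Both of its marginals vanish. Indeed $\Phi_j$ preserves the band and the measure (\ref{law}), so both marginals of $\Lambda_{\Phi_j}$ equal $\int_j^{j+1}\gamma N\,ds$. By (\ref{slack}), $\ell_{i(j)}$ is non-negative. It is therefore a plan, and the induction continues.

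Each error is subtracted in its own band and added in exactly one later band. All the series converge absolutely in $L^1$, so
\begin{equation}\label{telescope}
\sum_j\Lambda_{\Phi_j}=\sum_j\int_j^{j+1}\gamma\,\ell_j\,ds-\sum_j\Delta_j=\Lambda.
\end{equation}
Let $\Phi$ be the map of $\LL(h_*)$ that equals $\Phi_j$ on the $j$th band.

We next join the circuits in a chain of terminals $\mathcal A_0,\mathcal A_1,\dots$, where $\mathcal A_j$ has type $h_j$. A trajectory entering $\mathcal A_j$ first passes through the gate for $\Phi_j$. It then visits the terminal formed by a ramp from $h_j$ to $h_{j+1}$ followed by $\mathcal A_{j+1}$. After that it leaves $\mathcal A_j$. Each link of the chain thus consists of a $j$-circuit, two circulators and a ramp.

Place a ramp from $h_*$ to $h_0$ in front of $\mathcal A_0$. By (\ref{nested}), a label $\zeta$ in the $j$th band reaches $\mathcal A_j$, where it becomes $\Phi_j\zeta$. No other gate changes it. The floors of the $h_i$ tend to infinity, so it is reflected by some later ramp. It then returns through all the ramps it has passed, since $\Phi_j\zeta$ is again in the $j$th band. We have built a terminal of type $h_*$ for $\Phi$.

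Finally, place in series the following gates of type $h_*$:
\begin{enumerate}
\item the exchanger for the first oscillator;
\item the gate for $\Phi$;
\item the exchanger for the second oscillator;
\item the twist that interchanges $\xi_1$ and $\xi_2$.
\end{enumerate}
Convert the result into a terminal and attach the end of the wall. On the $j$th link of the chain $U\geq j/2-2$. So each sublevel set of $U$ in the zone of interaction meets finitely many elements and is compact.

After the first gate, $z_1$ is the incoming velocity of the molecule and the label has law (\ref{law}). The last two gates make $z_2$ the outgoing velocity. By (\ref{telescope}), conditionally on $\rho_1>0$ the incoming and outgoing velocities have joint density $\Lambda$. By Proposition \ref{reversal}, we have a harmonic wall with $m$ oscillators and $k+2$ rotors, and $P=K$.
\end{proof}

One wall can serve finitely many temperatures $\beta_1,\dots,\beta_p$. Let $\gamma_1,\dots,\gamma_p$ be the corresponding weights, and suppose that the densities $\int\gamma_r\ell\,ds$ all define reciprocal kernels. The proof of Proposition \ref{band} gives one map $\Phi_j$ that is accurate for all $p$ temperatures, with errors $\Delta_j^1,\dots,\Delta_j^p$. Choose continuous functions $\psi_r(s)$ biorthogonal to the $\gamma_r$ on $[i(j),i(j)+1]$, and replace $\Delta_j/\gamma$ by $\sum_r\Delta_j^r\psi_r$. If the errors are small enough this gives a plan, and (\ref{telescope}) holds at each $\beta_r$.

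\section{Examples and consequences}\label{examples}
It remains to find energy balances for concrete kernels, and to deduce Theorem \ref{closure} and Corollary \ref{spectra}. Throughout, $W_0$ is a variable of law $\Gamma_2$, independent of everything else. Its density $g_0$ is bounded and continuous on $\R$.

\subsection{The Cercignani--Lampis kernels}

\begin{proof}[Proof of part 1 of Theorem \ref{classes}]
Let $X$ and $Y$ be independent Gaussian vectors in $\R^k\times\mathbb C$ with covariance $\beta^{-1}$ times the identity. Then $v=(X_t,|X_n|)$ has law $\mu$. Let $A$ be multiplication by $1-\alpha_t$ on $\R^k$ and by $\sqrt{1-\alpha_n}$ on $\mathbb C$. Let $B=\sqrt{1-A^2}$, which is invertible, and put
$$X'=AX+BY,\qquad Y'=BX-AY.$$
By (\ref{CLdef}) and rotation invariance, $V=(X'_t,|X'_n|)$ has the Cercignani--Lampis law given $v$. The pair $(X,X')$ has the same law as $(-X',-X)$, which gives reciprocity.

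The map $(X,Y)\mapsto(X',Y')$ is orthogonal. Therefore
$$s=\tfrac12|X|^2+\tfrac12|Y|^2+W_0=\tfrac12|X'|^2+\tfrac12|Y'|^2+W_0$$
is an energy balance of shape $b=k/2+3$. The density of $(s,X,X')$ is a positive Gaussian density times
$$g_0\left(s-\tfrac12|X|^2-\tfrac12|B^{-1}(X'-AX)|^2\right).$$
Since $dX=dz\,d(\arg X_n)$, the density of $(s,z,z')$ is obtained by integrating over two angles. So the balance is regular, and Theorem \ref{main} applies with $m=4$ in (\ref{m}).
\end{proof}

\subsection{Kernels with bounded density}

\begin{proof}[Proof of part 2 of Theorem \ref{classes}]
Reciprocity is necessary by Proposition \ref{necessary}. Assume that it holds. We construct a regular energy balance by pairing two large samples from $\mu$ at random.

Let $\mathcal B$ be the Banach space of bounded continuous functions on $\overline Z\times\overline Z$ whose $\mu$-integral in each variable is zero. It contains $f^0=\kappa-1$. Put $\epsilon=\frac1{10}\inf\kappa$. Let $z_1,\dots,z_n,z'_1,\dots,z'_n$ be independent with law $\mu$. For $f\in\mathcal B$ put $f_{ij}=f(z_i,z'_j)$ and
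$$\widetilde f_{ij}=f_{ij}-f_{i\bullet}-f_{\bullet j}+f_{\bullet\bullet},$$
where a dot denotes an average. The rows and columns of $\widetilde f$ sum to zero.

Let $\chi\in[0,1]$ be a continuous function of the largest of the numbers $|f^0_{i\bullet}|$ and $|f^0_{\bullet j}|$. Let it equal $1$ when this maximum is at most $\epsilon$ and $0$ when it is at least $2\epsilon$. By Hoeffding's inequality for each row and column,
$$\operatorname{Prob}(\chi\neq1\mid z_1,z'_1)\leq Cn\exp(-cn),$$
uniformly in $(z_1,z'_1)$. Define
$$(\mathcal T_nf)(z,z')=E\bigl[\chi\widetilde f_{11}\bigm|z_1=z,\ z'_1=z'\bigr].$$
This function is bounded and continuous. Since $\chi$ is symmetric in each sample,
$$E\bigl[\chi\widetilde f_{11}\bigm|z_1\bigr]=\frac1nE\Bigl[\chi\sum_j\widetilde f_{1j}\Bigm|z_1\Bigr]=0,$$
and likewise in the other variable. So $\mathcal T_n$ maps $\mathcal B$ to itself. Without the factor $\chi$ it would be multiplication by $(1-1/n)^2$. Hence $\mathcal T_n$ tends to the identity in norm. For large $n$ there is therefore $f\in\mathcal B$ with $\mathcal T_nf=f^0$ and $\sup|f-f^0|\leq\epsilon/2$.

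Put $p_{ij}=1+\chi\widetilde f_{ij}$. Where $\chi>0$ we have $1+\widetilde f_{ij}\geq\inf\kappa-6\epsilon-2\epsilon=2\epsilon$. So $p_{ij}\geq2\epsilon$ everywhere. Multiply the law of the two samples by the density $p_{11}$. Under the new law, $(z_1,z'_1)$ has density $1+\mathcal T_nf=\kappa$ relative to $\mu\otimes\mu$. Let
$$s=\sum_ie(z_i)+\sum_je(z'_j)+W_0.$$
This variable is symmetric in each sample, and the rows and columns of $p$ have average $1$. So the laws of $(s,z_1)$ and of $(s,z'_1)$ are the same as before the change of measure. Thus $s$ is an energy balance, of shape $(2n-1)(1+k/2)+2$.

The density of $(s,z_1,z'_1)$ relative to $ds\otimes\mu\otimes\mu$ is
$$E\Bigl[p_{11}\,g_0\Bigl(s-\sum e(z_i)-\sum e(z'_j)\Bigr)\Bigm|z_1=z,\ z'_1=z'\Bigr].$$
It is continuous, and it is positive for $s>e(z)+e(z')$. So the balance is regular and Theorem \ref{main} applies.
\end{proof}

\subsection{Limits of smooth walls}

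\begin{proof}[Proof of Theorem \ref{closure}]
The identity $P^*=JPJ$ passes to weak limits, so reciprocity is necessary.

Let $K$ be reciprocal. For a finite continuous partition of unity $\{\varphi_i\}$ on $\overline Z$ whose members are non-zero and are permuted by $J$, put
$$\mathcal Rf=\sum_i\frac{\mu(\varphi_if)}{\mu(\varphi_i)}\,\varphi_i.$$
This is a self-adjoint Markov operator that commutes with $J$. It tends strongly to the identity as the partition becomes fine on larger and larger compact sets. The operator
$$f\mapsto(1-\epsilon)\,\mathcal RK\mathcal Rf+\epsilon\,\mu(f)$$
is reciprocal and has a continuous density bounded above and below. By Theorem \ref{classes} it is the operator of a harmonic wall. These operators tend to $K$ strongly, and in norm if $K$ is compact.

It remains to approximate a wall built in Section \ref{exact} by smooth walls. Its only singularities are in the exchangers and the circulators. Replace the function $\phi(y)$ in each exchanger, and the coefficient of $dt^2$ in each circulator, by smooth functions. Let them agree with the old ones for $|y|\geq\epsilon$ and converge to them in $C^1$ as $\epsilon\to0$. In discs around the two cone points of each circulator, shrinking with $\epsilon$, replace the metric of the surface by any smooth one.

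The sublevel sets of the potential are still compact. By Poincar\'e recurrence and the usual arguments for billiards, almost every trajectory returns after finitely many transversal reflections. So we obtain smooth walls, with return maps $T^\epsilon$ and operators $P^\epsilon$.

Almost every trajectory of the original wall returns in finite time, avoids the cone points and corners, and meets the boundary transversally finitely many times. Near such a trajectory the new Hamiltonian vector fields converge uniformly to the original one, which is Lipschitz. By Gronwall's inequality, $T^\epsilon\to T$ almost everywhere. Let $V^\epsilon$ be the return velocity for the smooth wall. For bounded continuous $f$,
$$\|P^\epsilon f-Pf\|_{L^2(\mu)}\leq\|f(V^\epsilon)-f(V)\|_{L^2(\nu)}\longrightarrow0.$$
All these operators have norm $1$, so $P^\epsilon\to P$ strongly.
\end{proof}

\subsection{Prescribed spectra}

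\begin{proof}[Proof of Corollary \ref{spectra}]
The variable $\exp(-\beta I)$ is uniform on $[0,1]$ under $\mu$ and is invariant under $J$. By Theorem \ref{classes}, it suffices to find a continuous, strictly positive, symmetric Markov density on $[0,1]^2$ with the given eigenvalues.

Choose $n\geq2$ with $8\sum_{l\geq n}\lambda_l<1-\lambda_1$, and put $\lambda_0=1$. Let $E_i$ be the orthogonal projection of $\R^n$ that keeps the first $i$ coordinates and averages the others. These projections are nested and $E_i$ has rank $i+1$. Hence
$$H=\sum_{i=0}^{n-2}(\lambda_i-\lambda_{i+1})E_i+\lambda_{n-1}E_{n-1}$$
is a symmetric stochastic matrix with eigenvalues $\lambda_0,\dots,\lambda_{n-1}$. Its entries are at least $(1-\lambda_1)/n$.

Divide $[0,1]$ into $n$ equal intervals. Let $\varphi_1,\dots,\varphi_n$ be a partition of unity by trapezoidal functions, close in $L^2$ to the indicator functions of the intervals. Take $\int\varphi_i=1/n$, and $\varphi_i=1$ on the middle half of the $i$th interval. The matrix $G=(n\langle\varphi_i,\varphi_j\rangle)$ is close to the identity and fixes $(1,\dots,1)$. Put
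$$\kappa_0=n\sum_{i,j}\left(G^{-1/2}HG^{-1/2}\right)_{ij}\,\varphi_i\otimes\varphi_j.$$
This kernel has matrix $H$ in the orthonormal system $\sqrt n\,G^{-1/2}\varphi$, and it fixes the constants. If $G$ is close enough to the identity, then $\kappa_0\geq\frac34(1-\lambda_1)$.

For $l\geq n$, let $\psi_l=2\sin(2\pi lt)$ on the middle half of each interval, parametrized affinely by $t\in[0,1]$, and let $\psi_l=0$ elsewhere. These functions are continuous, orthonormal, and orthogonal to all the $\varphi_i$. The series in
$$\kappa=\kappa_0+\sum_{l\geq n}\lambda_l\,\psi_l\otimes\psi_l$$
converges uniformly and is bounded by $\frac12(1-\lambda_1)$. So $\kappa$ has the required properties.
\end{proof}

\end{document}
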